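# A short proof of the Weihrauch classification of theorems around $\mathrm{ATR}_0$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kihara, Marcone and Pauly located comparability of well orderings, open determinacy and the perfect tree theorem in the Weihrauch lattice. We give a short proof of their classification that uses no hyperarithmetic theory. It rests on one recursion over partial strategies and one pair of well orderings, and it also yields Goh's theorem on weak comparability. One further claim of theirs, about the two-sided perfect tree theorem, is false as stated. We refute it and prove a corrected version.

## 1 Introduction

In reverse mathematics, comparability of well orderings, open determinacy and the perfect tree theorem are all equivalent to $\mathrm{ATR}_0$ [12]. Each of them also poses computational tasks, such as finding an embedding or a winning strategy. Weihrauch reducibility asks whether one such task can be solved with a single call to another.

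Kihara, Marcone and Pauly [9] classified these tasks in terms of unique choice $\mathsf{UC}$ and closed choice $\mathsf C$ on Baire space. Their classification is spread over Theorems 3.11, 3.13, 5.5, 6.4, 6.21 and Propositions 6.3, 6.19 of [9]. We collect it in one statement, adding Goh's result on $\mathsf{WCWO}$ [6]. The problems are defined in the sections that treat them.

**Main Theorem.**

1. $\mathsf{FindWS}_\Sigma$, $\mathsf{FindWS}_\Delta$, $\mathsf{Det}_\Delta$, $\mathsf{List}$ and $\mathsf{wList}$ are Weihrauch equivalent to $\mathsf{UC}$.
2. $\mathsf{FindWS}_\Pi$ and $\mathsf{PTT}_1$ are Weihrauch equivalent to $\mathsf C$.
3. $\Sigma^1_1\text{-}\mathsf{UC}$, $\Sigma^1_1\text{-}\mathsf{Sep}$, $\Delta^1_1\text{-}\mathsf{CA}$, $\Delta^1_1\text{-}\mathsf{CA}^-$, $\Sigma^1_1\text{-}\mathsf{CA}^-$, $\mathsf{ATR}$, $\mathsf{CWO}$ and $\mathsf{WCWO}$ are strongly Weihrauch equivalent to $\mathsf{UC}$.

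The proofs in [9] treat the problems one at a time. They use the transfinite iteration of the limit operator from [10], Kleene's theorem on hyperarithmetical quantifiers, certificates for a modified Cantor–Bendixson process, strategies of optimal rank, and nested double descent orderings. Goh's proof goes through jump hierarchies, and the treatment of games and perfect sets in [12] uses pseudohierarchies. We replace all of this by two constructions.

- If the closed player of a game has no winning strategy, her partial strategies form a well-founded tree. A recursion with three clauses on this tree builds a winning strategy for the open player (Lemma 3.3). This gives every nontrivial upper bound, including those for separation and listing.
- From a tree with a single path we build two well orderings such that any embedding between them gives a bound on that path (Lemma 5.3). This gives the lower bounds for $\mathsf{CWO}$, $\mathsf{WCWO}$ and $\mathsf{ATR}$ at once.

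Several ingredients are borrowed. The closest precedent we know for the first construction is Avigad's proof of the open Ramsey theorem [2], which also recurses on a well-founded tree of attempts at the closed alternative. The complexity of winning strategies was studied by Blass [3], and the perfect set game is due to Davis [5]. The second construction combines three known devices: the passage from ranks of trees to order types (cf. [7]), the use of indecomposable ordinals to control embeddings [11, 6], and the computation of a unique path from a bound on it (cf. [13]). The routine reductions are mostly those of [9], and we include them for completeness.

**Structure of the paper.** Section 2 fixes notation, and Sections 3–5 prove the Main Theorem. Section 6 treats the two-sided problems, where Proposition 8.2(4) of [9], and the part of its Corollary 8.3 that concerns perfect trees, need a correction. Section 7 reproves Theorem 4.3 of [9] and the chain of benchmark principles displayed in its introduction:
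$$\mathsf{UC}<_{\rm W}\Sigma^1_1\text{-}\mathsf{WKL}<_{\rm W}\mathsf C<_{\rm W}\mathsf{TC}<_{\rm W}\widehat{\mathsf{TC}}<_{\rm W}\Pi^1_1\text{-}\mathsf{CA}.$$

## 2 Background on trees and Weihrauch degrees

### 2.1 Trees

We write $\lambda$ for the empty string and $\sqsubseteq$ for the prefix relation. Fix a computable bijection $\#:\mathbb N^{<\mathbb N}\to\mathbb N$ that gives proper prefixes smaller codes. Trees are nonempty and are named by their characteristic functions. A closed set is given as the set $[T]$ of paths of a tree, and an open set as the complement of a closed one. This is computably equivalent to the usual representations.

For $t\in T$ let $T/t=\{s:ts\in T\}$. Let $\bigsqcup_nT_n=\{\lambda\}\cup\{nt:t\in T_n\}$. The product $S*T$ consists of the pairs $(s,t)\in S\times T$ of equal length, coded entry by entry. The rank of a well-founded tree is $r(T)=\sup\{r(T/n)+1:\langle n\rangle\in T\}$, and $r(T)=\infty$ if $T$ is ill-founded. We use the following standard facts [8, 12]; the first two are inductions on rank.

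- **(F1)** $r(S*T)=\min(r(S),r(T))$.
- **(F2)** $r(S)\le r(T)$ iff some map $S\to T$ preserves lengths and prefixes. In particular, this relation is $\Sigma^1_1$.
- **(F3)** A $\Sigma^1_1$ statement can be turned, computably in its parameters, into a tree that is ill-founded iff the statement holds. Such statements are closed under $\wedge$, $\vee$, number quantifiers and existential function quantifiers.
- **(F4)** The set $\mathrm{WF}$ of well-founded trees is not analytic.

The Main Theorem needs only (F1) and (F3).

### 2.2 Weihrauch reducibility

We have $f\le_{\rm W}g$ if there are computable $H,K$ as follows. For every name $p$ of an instance of $f$, $H(p)$ names an instance of $g$. For every name $q$ of a solution to that instance, $K(p,q)$ names a solution for $p$. If $K$ does not use $p$, we write $f\le_{\rm sW}g$. The problems $f\times g$, $f^*$ and $\widehat f$ solve a pair, a finite tuple and a sequence of instances. See [4] for background.

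The problem $\mathsf C$ finds a path through an ill-founded tree, and $\mathsf{UC}$ is its restriction to trees with exactly one path. The problem $\mathsf{TC}$ accepts any tree $T$ and returns a point of $\mathbb N^{\mathbb N}$, which must lie in $[T]$ if $[T]\ne\emptyset$.

The next lemma is standard (cf. [12, Lemma V.5.4]).

**Lemma 2.1.** From an arithmetical formula $\varphi(p,y)$ and a parameter $p$ we can compute a tree whose paths $\langle y,v\rangle$ project bijectively onto $\{y:\varphi(p,y)\}$.

*Proof.* Write $\varphi$ using $\neg,\wedge,\exists$. Let $v$ record the truth table of each subformula. For each existential subformula, let it also record the least witness for each choice of arguments, or $0$ if there is none. Then $v$ is determined by $p$ and $y$. That each table is correct relative to the tables of its immediate subformulas, and that $\varphi$ receives the value true, is a $\Pi^0_1$ condition. ∎

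**Definition 2.2.** A problem is *implicit* if from each name $p$ of an instance we can compute an arithmetical formula $\varphi(p,y,z)$ such that exactly one pair $(y,z)$ satisfies it, and this $y$ names a solution.

**Observation 2.3.** An implicit problem is strongly reducible to $\mathsf{UC}$. Moreover, suppose that $g$ can be solved by computing an instance of an implicit problem, solving it, and applying an arithmetical function to the input and that solution. Then $g$ is implicit.

*Proof.* The first claim follows from Lemma 2.1. For the second, add the definition of the new answer to $\varphi$ and move the old answer into $z$. ∎

## 3 The one-sided versions of open determinacy and $\mathsf{PTT}$

### 3.1 Finding winning strategies

An open game is given by a tree $G$. Players 1 and 2 alternately play natural numbers, Player 1 first, and Player 1 wins iff the play leaves $G$. A *position* is a string of even length. Strategies are coded so that every point of $\mathbb N^{\mathbb N}$ is one. In describing games we leave dummy moves and the coding of moves implicit.

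**Definition 3.1.** $\mathsf{FindWS}_\Sigma$ takes an open game in which Player 2 has no winning strategy and returns one for Player 1. $\mathsf{FindWS}_\Pi$ is defined with the players exchanged. $\mathsf{FindWS}_\Delta$ is the version of $\mathsf{FindWS}_\Sigma$ for clopen games, where both winning sets are given as open sets. $\mathsf{Det}_\Delta$ takes any clopen game and returns a strategy for each player, one of which is winning.

**Theorem 3.2.** $\mathsf{FindWS}_\Sigma\equiv_{\rm W}\mathsf{FindWS}_\Delta\equiv_{\rm W}\mathsf{Det}_\Delta\equiv_{\rm W}\mathsf{UC}$, and $\mathsf{FindWS}_\Pi\equiv_{\rm W}\mathsf C$. Moreover, $\mathsf{FindWS}_\Sigma$ is implicit.

The upper bounds come from the following lemma, which also proves that open games are determined.

**Lemma 3.3.** From $G$ we can compute a tree $S$ whose paths are the winning strategies of Player 2. There is a fixed arithmetical formula $\varphi(G,\sigma,z)$ such that, if $S$ is well-founded, exactly one pair $(\sigma,z)$ satisfies it, and this $\sigma$ is winning for Player 1.

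*Proof.* Read a string $s$ as a partial strategy for Player 2: for $k<|s|$, it replies $s(k)$ when the sequence of Player 1's moves so far has code $k+1$. Let $P(s)$ be the finite set of positions that can be reached against $s$. Each new entry of $s$ answers exactly one new move of Player 1, so
$$P(\lambda)=\{\lambda\},\qquad P(sn)=P(s)\cup\{u_sm_sn\},$$
where $u_s\in P(s)$ and $m_s\in\mathbb N$ do not depend on $n$. Explicitly, the string with code $|s|+1$ is $qm_s$, and $u_s$ results from playing the moves $q$ against $s$. The tree $S=\{s:P(s)\subseteq G\}$ has the required paths.

Suppose that $S$ is well-founded. For every string $s$ we define a position $w_s\in P(s)$ and a strategy $\sigma_s$ with which Player 1 wins when play starts from $w_s$. We use recursion on $S$.

- **(a)** If $s\notin S$, let $w_s$ be the element of $P(s)\setminus G$ with least code. Player 1 has already won there, and we let $\sigma_s$ be constantly $0$.
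- **(b)** If $s\in S$ and $w_{sn}\in P(s)$ for some $n$, let $(w_s,\sigma_s)=(w_{sn},\sigma_{sn})$ for the least such $n$.
- **(c)** Otherwise $w_{sn}=u_sm_sn$ for every $n$. Let $w_s=u_s$. The strategy $\sigma_s$ plays $m_s$ at $u_s$, agrees with $\sigma_{sn}$ at positions extending $u_sm_sn$, and plays $0$ elsewhere. It wins from $u_s$ because each $\sigma_{sn}$ wins from $u_sm_sn$.

Since $P(\lambda)=\{\lambda\}$, the strategy $\sigma_\lambda$ wins the game. Let $\varphi$ say that $z=(w_s,\sigma_s)_s$ obeys (a)–(c) and that $\sigma=\sigma_\lambda$. This is arithmetical, and by induction on $S$ it has only one solution. ∎

*Proof of Theorem 3.2.* By Lemma 3.3, $\mathsf{FindWS}_\Sigma$ is implicit and $\mathsf{FindWS}_\Pi\le_{\rm W}\mathsf C$. For $\mathsf C\le_{\rm W}\mathsf{FindWS}_\Pi$, use the game in which Player 2's moves must form a path through the given tree, and run her strategy against the constant $0$.

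Clearly $\mathsf{FindWS}_\Delta$ reduces to both $\mathsf{FindWS}_\Sigma$ and $\mathsf{Det}_\Delta$. For $\mathsf{Det}_\Delta\le_{\rm W}\mathsf{FindWS}_\Delta$, let Player 1 first choose which side of the given game to play. He wins the new clopen game by determinacy, and his strategy yields a winning strategy for the chosen side.

It remains to show $\mathsf{UC}\le_{\rm W}\mathsf{FindWS}_\Delta$. Let $[T]=\{x\}$. Player 2 names $k\ge1$, Player 1 names a string of length $k$, and Player 2 names a different string of length $k$. They then take turns extending their strings by one entry, and the first whose string is outside $T$ loses. Since $T$ has only one path, every play is decided at a finite stage. Player 1 wins by following $x$. If he names anything other than $x{\restriction}k$, Player 2 wins by following $x$. So each of his winning strategies computes $x$. ∎

### 3.2 Listing points and finding perfect subtrees

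A tree is *perfect* if each of its nodes has two incomparable extensions in it.

**Definition 3.4.** $\mathsf{PTT}_1$ finds a perfect subtree of a tree with uncountably many paths. Given a countable closed set, $\mathsf{List}$ returns its cardinality and an injective enumeration of it. $\mathsf{wList}$ returns a sequence of points with flags, such that the flagged points are exactly the members of the set.

**Theorem 3.5.** $\mathsf{List}\equiv_{\rm W}\mathsf{wList}\equiv_{\rm W}\mathsf{UC}$, and $\mathsf{PTT}_1\equiv_{\rm W}\mathsf C$. Moreover, $\mathsf{List}$ is implicit.

We use the perfect set game $G_T$ of a tree $T$ (cf. [8, §21.A]). In each round Player 2 offers two incomparable strings and Player 1 chooses one. The chosen strings are concatenated, and Player 1 wins iff the result leaves $T$.

**Lemma 3.6.**

1. From any strategy $\tau$ of Player 2 we can compute a perfect tree $T_\tau$. If $\tau$ wins $G_T$, then $T_\tau\subseteq T$.
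2. If $\sigma$ wins $G_T$ for Player 1, then $[T]$ is countable, and a fixed arithmetical function of $T$ and $\sigma$ gives a solution to $\mathsf{List}([T])$.

*Proof.* (1) Let $T_\tau$ consist of the prefixes of the strings that can be built against $\tau$. It is perfect. Each round lengthens the string, so $t\in T_\tau$ iff $t$ is a prefix of one of the $2^{|t|}$ strings built in $|t|$ rounds.

(2) Let $u$ be a finite play that follows $\sigma$ and has Player 2 to move, and let $t_u$ be the string built so far. Call a string *accepted at $u$* if $\sigma$ chooses it from some offer made at $u$. Of two incomparable strings at least one is accepted, so the strings that are not accepted form a chain. Let $z_u$ be the union of this chain if it is infinite, and $0^\omega$ otherwise. Then every point $z\neq z_u$ has a prefix accepted at $u$.

Each $x\in[T]$ equals some $t_uz_u$. Otherwise, whenever $t_u\sqsubseteq x$, Player 2 has an offer that makes $\sigma$ extend $t_u$ to a longer prefix of $x$. Making such offers forever would defeat $\sigma$.

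Thus the sequence $(t_uz_u)_u$, which is arithmetical in $\sigma$, covers $[T]$. Discarding repetitions and points outside $[T]$, and counting what remains, are arithmetical operations. ∎

*Proof of Theorem 3.5.* If $[T]$ is countable, Player 2 has no winning strategy in $G_T$, by Lemma 3.6(1). So $\mathsf{List}$ is implicit by Theorem 3.2, Lemma 3.6(2) and Observation 2.3. The reductions $\mathsf{UC}\le_{\rm W}\mathsf{wList}\le_{\rm W}\mathsf{List}$ are immediate.

If $[T]$ is uncountable, Player 1 has no winning strategy, so $\mathsf{PTT}_1\le_{\rm W}\mathsf{FindWS}_\Pi$. Conversely, if $T$ is ill-founded then $T*2^{<\mathbb N}$ has uncountably many paths. Given a perfect subtree, we find a path through it by repeatedly searching for a child, and project this path to $T$. ∎

## 4 Separation and comprehension

**Definition 4.1.** $\Sigma^1_1\text{-}\mathsf{UC}$ finds the element of a singleton in $\mathbb N^{\mathbb N}$ given by a $\Sigma^1_1$ code.

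$\Sigma^1_1\text{-}\mathsf{Sep}$ takes pairs of trees $(S_n,T_n)_n$, with at most one tree in each pair ill-founded. It returns $f\in2^{\mathbb N}$ with $f(n)=0$ if $S_n$ is ill-founded and $f(n)=1$ if $T_n$ is. $\Delta^1_1\text{-}\mathsf{CA}$ is the restriction to pairs with exactly one ill-founded tree, and $\Delta^1_1\text{-}\mathsf{CA}^-$ is the restriction to pairs with $|[S_n]|+|[T_n]|=1$.

$\Sigma^1_1\text{-}\mathsf{CA}^-$ takes trees $(T_n)_n$ with at most one path each and returns the characteristic function of $\{n:[T_n]\ne\emptyset\}$.

**Theorem 4.2.** These five problems are strongly equivalent to $\mathsf{UC}$.

*Proof.* Suppose we are given trees $R_{n,i}$ such that for each $n$ some $R_{n,i}$ is well-founded. Let Player 2 name $n$, let Player 1 name $i$, and require Player 2 to continue with a path through $R_{n,i}$. Player 1 wins this open game, and any winning strategy names an $i$ with $R_{n,i}$ well-founded. So finding such an $i$ for every $n$ is an implicit problem.

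For $\Sigma^1_1\text{-}\mathsf{Sep}$, take $i\in\{0,1\}$ with $R_{n,0}=T_n$ and $R_{n,1}=S_n$. This also covers its two restrictions. For $\Sigma^1_1\text{-}\mathsf{UC}$, let $R_{n,i}$ be ill-founded iff the given set has a member $y$ with $y(n)\ne i$. For $\Sigma^1_1\text{-}\mathsf{CA}^-$, apply $\mathsf{List}$ to $\bigsqcup_nT_n$ and ask whether some listed path begins with $n$. All five problems are therefore implicit.

For the lower bounds, let $[T]=\{x\}$. For each nonempty string $t$, form the pair consisting of the nodes of $T$ comparable with $t$ and the nodes of $T$ not extending $t$. This is an instance of $\Delta^1_1\text{-}\mathsf{CA}^-$, and its solution tells us which $t$ are prefixes of $x$. So $\mathsf{UC}$ strongly reduces to $\Delta^1_1\text{-}\mathsf{CA}^-$, and hence to $\Delta^1_1\text{-}\mathsf{CA}$ and $\Sigma^1_1\text{-}\mathsf{Sep}$. Forgetting the trees $S_n$ gives $\Delta^1_1\text{-}\mathsf{CA}^-\le_{\rm sW}\Sigma^1_1\text{-}\mathsf{CA}^-$. Finally, $\mathsf{UC}\le_{\rm sW}\Sigma^1_1\text{-}\mathsf{UC}$ is trivial. ∎

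## 5 Comparability of well orderings and transfinite recursion

Well orderings have domains contained in $\mathbb N\setminus\{0\}$, and maps between them take the value $0$ outside their domains. We write $|X|$ for the order type of $X$.

**Definition 5.1.** $\mathsf{CWO}(X,Y)$ is the unique embedding of $X$ onto an initial segment of $Y$, or of $Y+1$ onto an initial segment of $X$. $\mathsf{WCWO}(X,Y)$ asks for any embedding of one of $X,Y$ into the other.

Given a set $Z$, a well ordering $X$ and an arithmetical formula $\theta$, the problem $\mathsf{ATR}$ returns the unique set $W$ such that
$$(y,j)\in W\iff j\in X\wedge\theta(y,W^j,Z),\qquad\text{where } W^j=\{(y,i)\in W:i<_Xj\}.$$

**Theorem 5.2.** $\mathsf{CWO}\equiv_{\rm sW}\mathsf{WCWO}\equiv_{\rm sW}\mathsf{ATR}\equiv_{\rm sW}\mathsf{UC}$.

**Lemma 5.3.** From a tree $T$ with a unique path $x$ we can compute well orderings $X,Y$ with $|X|<|Y|$, such that a fixed algorithm computes $x$ from the graph of any embedding $f:X\to Y$, without access to $T$.

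*Proof.* For a well-founded tree $S$, let $L(S)$ be the Kleene–Brouwer ordering of $S*\mathbb N^{<\mathbb N}$. If $r(S)=0$, it is a single point. Otherwise it is an $\omega$-sum of the orderings $L(S/n)$, each repeated infinitely often, followed by the root. By induction,
$$|L(S)|=\omega^{r(S)}+1\qquad\text{if } r(S)>0.$$
Indeed, every summand is shorter than the additively indecomposable ordinal $\omega^{r(S)}$, while the copies of $L(S/n)$ alone add up to $\omega^{r(S/n)+1}$.

Let $U$ be the disjoint union $\bigsqcup$ of $\{\lambda\}$ and of the trees $(T/t)*(T/t')$ for incomparable $t,t'\in T$. Since $T$ has only one path, $U$ is well-founded. Put $\gamma=\omega^{r(U)}$, noting that $r(U)>0$. If $t\in T$ is not a prefix of $x$, then (F1) with $t'=x{\restriction}|t|$ gives $r(T/t)<r(U)$. Using (F1) again, the block $B_t=L((T/t)*U)$ satisfies
$$|B_t|=\gamma+1\ \text{ if } t\sqsubseteq x,\qquad |B_t|<\gamma\ \text{ otherwise}.$$

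Define
$$X=L(U)\cdot\omega,\qquad Y=\Big(\sum_{t\in T}B_t\Big)+1,$$
with the blocks arranged by increasing $\#t$. The long blocks are $B_{x\restriction0},B_{x\restriction1},\dots$, in this order. Each of them absorbs the finitely many short blocks just before it. So the last element of $B_{x\restriction k}$ has position $\gamma\cdot(k+1)$ in $Y$. This is also the position in $X$ of the last element $a_k$ of the $k$-th copy of $L(U)$, counting from $0$. In particular, $|X|=\gamma\cdot\omega<|Y|$.

An embedding $f$ cannot lower positions, and it cannot send $a_k$ to the last point of $Y$. Hence $f(a_k)$ lies in a block $B_t$ whose code $g(k)=\#t$ satisfies
$$g(k)\ge\#(x{\restriction}k)\ge k.$$

Number the elements of $X$ so that the number of $a_k$ depends only on $k$. Number those of $Y$ so that each element of $B_t$ displays $\#t$ and the first $\#t$ bits of the name of $T$. Then $f$ computes both $g$ and $T$. It therefore computes the finite levels of the tree
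$$\{t\in T:\#(t{\restriction}k)\le g(k)\text{ for all }k\le|t|\},$$
whose only path is $x$. By König's lemma, for each $k$ there is a level all of whose nodes have the same prefix of length $k$. We search for such a level, and that prefix is $x{\restriction}k$. ∎

*Proof of Theorem 5.2.* The conditions defining $\mathsf{CWO}$ and $\mathsf{ATR}$ are arithmetical and have unique solutions, so both problems are implicit. So is $\mathsf{WCWO}$, since a solution to it is arithmetical in the input and the solution to $\mathsf{CWO}$.

Conversely, take $X,Y$ from Lemma 5.3. As $|X|<|Y|$, any solution to $\mathsf{CWO}$ or $\mathsf{WCWO}$ embeds $X$ into $Y$. For $\mathsf{ATR}$, let $Z$ code $Y$, and let $\theta$ say that $y$ is the least element of $Y$ not occurring as a first coordinate in $W^j$. Then $W=\{(f(j),j):j\in X\}$, where $f$ embeds $X$ onto an initial segment of $Y$. In each case the answer alone computes $x$. ∎

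Theorems 3.2, 3.5, 4.2 and 5.2 together are the Main Theorem.

## 6 The two-sided versions of open determinacy and $\mathsf{PTT}$

**Definition 6.1.** $\mathsf{Det}_\Sigma$ takes any open game and returns a strategy for each player, one of which is winning. $\mathsf{PTT}_2$ takes any tree $T$ and returns a tree $P$ and a point $L\in\mathbb N^{\mathbb N}$, such that $P$ is a perfect subtree of $T$ or $L$ solves $\mathsf{List}([T])$. The variant $\mathsf{PTT}_2^{\rm p}$ also requires $P$ to be perfect in every case, though not necessarily contained in $T$.

The first two problems are those of [9]. Let $\psi(T,L,z)$ be the formula from Section 3 witnessing that $\mathsf{List}$ is implicit. It is the same formula for all $T$.

**Theorem 6.2.** Both $\mathsf{Det}_\Sigma$ and $\mathsf{PTT}_2^{\rm p}$ lie between $\mathsf{TC}$ and $\mathsf{TC}\times\mathsf{TC}$. Hence
$$\mathsf{Det}_\Sigma^*\equiv_{\rm W}(\mathsf{PTT}_2^{\rm p})^*\equiv_{\rm W}\mathsf{TC}^*.$$
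Also $\mathsf C<_{\rm W}\mathsf{PTT}_2\le_{\rm W}\mathsf{TC}\times\mathsf{TC}$.

*Proof.* For $\mathsf{Det}_\Sigma$, give one copy of $\mathsf{TC}$ the tree $S$ of Lemma 3.3, and give the other the tree that Lemma 2.1 assigns to $\varphi$. The first answer is a winning strategy if $S$ is ill-founded, and the second projects to one otherwise. For $\mathsf{PTT}_2^{\rm p}$, and hence for $\mathsf{PTT}_2$, do the same with the game $G_T$ and the formula $\psi$. Convert the first answer $\tau$ into $T_\tau$.

Our reductions of $\mathsf C$ to $\mathsf{FindWS}_\Pi$ and to $\mathsf{PTT}_1$ produce a point from every strategy and from every perfect tree, respectively. They therefore reduce $\mathsf{TC}$ to $\mathsf{Det}_\Sigma$ and to $\mathsf{PTT}_2^{\rm p}$.

Clearly $\mathsf{PTT}_1\le_{\rm W}\mathsf{PTT}_2$. Suppose $\mathsf{PTT}_2\le_{\rm W}\mathsf C$, and apply the reduction to $T*2^{<\mathbb N}$. Then $T$ is well-founded iff some solution to the resulting instance of $\mathsf C$ yields a $P$ that is not a perfect subtree. This contradicts (F4). ∎

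Proposition 8.2(4) and Corollary 8.3 of [9] assert that $\mathsf{TC}$ reduces to $\mathsf{PTT}_2$ itself and that $\mathsf{PTT}_2^*\equiv_{\rm W}\mathsf{TC}^*$. The argument there has the algorithm notice a dead end in the returned tree. In an infinitely branching tree this cannot be observed in finite time, and the assertions are in fact false.

**Proposition 6.3.** $\mathsf{TC}\not\le_{\rm W}\mathsf{PTT}_2^*$.

*Proof.* Suppose that $H,K$ witness a reduction, and write $H(T)=(T_1,\dots,T_m)$. We claim that $T$ is well-founded iff there are a set $I\subseteq\{1,\dots,m\}$, perfect subtrees $P_j\subseteq T_j$ for $j\in I$, and points $L_1,\dots,L_m$ with $\exists z\,\psi(T_j,L_j,z)$ for $j\notin I$, such that:

$(*)$ for all choices of trees $P_j$ with $j\notin I$, the machine $K$ on input $T,(P_j,L_j)_{j\le m}$ writes a finite string outside $T$.

If $T$ is well-founded, let $I=\{j:[T_j]\text{ is uncountable}\}$ and choose the $P_j$ and $L_j$ as required. Every tuple considered in $(*)$ is then a valid answer. So $K$ writes an infinite sequence, which must leave $T$.

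Conversely, assume the condition. For $j\notin I$, choose $P_j$ to be a perfect subtree of $T_j$ if $[T_j]$ is uncountable. If $[T_j]$ is countable, then $L_j$ is a correct list and we choose $P_j$ arbitrarily. This is a valid answer on which $K$ does not produce a path, so $T$ is well-founded.

The space of trees is compact. Hence, for fixed $m$ and $I$, $(*)$ is an open condition on $T$ and the remaining data. The claim thus makes $\mathrm{WF}$ analytic, contradicting (F4). ∎

## 7 The benchmark principles

**Definition 7.1.** $\Sigma^1_1\text{-}\mathsf C_I$ chooses an element of a nonempty $\Sigma^1_1$ subset of $I$. $\Pi^1_1\text{-}\mathsf{Sep}$ separates two disjoint $\Pi^1_1$ subsets of $\mathbb N$. $\Sigma^1_1\text{-}\mathsf{WKL}$ finds a path through an infinite binary tree given by a $\Sigma^1_1$ code. $\Pi^1_1\text{-}\mathsf{CA}$ decides which trees in a sequence are well-founded.

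**Theorem 7.2.**
$$\mathsf{UC}<_{\rm W}\widehat{\Sigma^1_1\text{-}\mathsf C_2}\equiv_{\rm W}\Pi^1_1\text{-}\mathsf{Sep}\equiv_{\rm W}\Sigma^1_1\text{-}\mathsf{WKL}<_{\rm W}\widehat{\Sigma^1_1\text{-}\mathsf C_{\mathbb N}}\le_{\rm W}\mathsf C<_{\rm W}\mathsf{TC}<_{\rm W}\widehat{\mathsf{TC}}<_{\rm W}\Pi^1_1\text{-}\mathsf{CA}.$$

The remaining weak inequality was later shown to be strict in [1]. One diagonalization gives the first two separations.

**Lemma 7.3.** Let $I$ be $2$ or $\mathbb N$. There is a computable instance of $\widehat{\Sigma^1_1\text{-}\mathsf C_I}$ such that every nonempty lightface $\Sigma^1_1$ set $F$ of solutions satisfies $\{y(d):y\in F\}=I$ for some $d$.

*Proof.* Take a computable family of trees $R_{d,e,i}$ such that every lightface $\Sigma^1_1$ relation in $(e,i)$ is, for some $d$, the relation "$R_{d,e,i}$ is ill-founded". Let $D_e$ be the set of $i\in I$ that minimize $r(R_{e,e,i})$. These sets are nonempty, and uniformly $\Sigma^1_1$ by (F2). They form our instance.

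Given $F$, choose $d$ for the relation $\exists y\in F\ (y(e)=i)$. For $y\in F$, the tree $R_{d,d,y(d)}$ is ill-founded and has minimal rank. So $R_{d,d,i}$ is ill-founded for every $i\in I$. ∎

*Proof of Theorem 7.2.* We first give the reductions that are not trivial. Separating $A$ from $B$ means choosing at each $n$ an allowed bit, where $0$ is forbidden if $n\in A$ and $1$ is forbidden if $n\in B$. Thus $\Pi^1_1\text{-}\mathsf{Sep}$ is a restatement of $\widehat{\Sigma^1_1\text{-}\mathsf C_2}$. It solves $\Delta^1_1\text{-}\mathsf{CA}$, and hence $\mathsf{UC}$, by separating $\{n:S_n\in\mathrm{WF}\}$ from $\{n:T_n\in\mathrm{WF}\}$. It reduces to $\Sigma^1_1\text{-}\mathsf{WKL}$, because the strings of allowed bits form a $\Sigma^1_1$ tree.

Conversely, given a $\Sigma^1_1$ binary tree, compute trees $R_w$ that are ill-founded iff $w$ extends to a path. Using (F2), choose for each $w$ a bit $i$ with $r(R_{w(1-i)})\le r(R_{wi})$. Following these bits from the root gives a path.

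The solutions to an instance of $\widehat{\Sigma^1_1\text{-}\mathsf C_{\mathbb N}}$ form a $\Sigma^1_1$ set, so $\mathsf C$ finds one together with a witness. Knowing which trees $T/t$ are ill-founded lets us solve $\mathsf{TC}(T)$, so $\widehat{\mathsf{TC}}\le_{\rm W}\Pi^1_1\text{-}\mathsf{CA}$.

Now consider the instances of Lemma 7.3. A reduction of $\widehat{\Sigma^1_1\text{-}\mathsf C_2}$ to $\mathsf{UC}$ would give a $\Sigma^1_1$ singleton of solutions. A reduction of $\widehat{\Sigma^1_1\text{-}\mathsf C_{\mathbb N}}$ to $\Sigma^1_1\text{-}\mathsf{WKL}$ would give a nonempty compact $\Sigma^1_1$ set of solutions. The lemma excludes both.

The last three separations follow [9, §8]. We have $\mathsf{TC}\not\le_{\rm W}\mathsf C$, since otherwise $\mathsf{PTT}_2\le_{\rm W}\mathsf C\times\mathsf C\equiv_{\rm W}\mathsf C$, contrary to Theorem 6.2.

Suppose $\mathsf{TC}\times\mathsf{TC}\le_{\rm W}\mathsf{TC}$. Apply the reduction to $T$ and the closed set of $\{0,1\}$-valued functions that are diagonally noncomputable relative to $T$. The resulting instance is never empty, since otherwise the answer $0^\omega$ would yield such a function computable from $T$. This gives $\mathsf{TC}\le_{\rm W}\mathsf C$, a contradiction.

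Finally, suppose that $H,K$ reduce deciding $\mathrm{WF}$ to $\widehat{\mathsf{TC}}$, with $H(T)=(T_n)_n$. Then $T$ is ill-founded iff the following holds: for all $I\subseteq\mathbb N$ and all $(y_n)_{n\in I}\in\prod_{n\in I}[T_n]$, some finite partial answer compatible with these $y_n$ makes $K$ reply "ill-founded". For the forward direction, extend the $y_n$ to a valid answer. For the converse, take $I=\{n:[T_n]\ne\emptyset\}$. This condition is $\Pi^1_1$, contradicting (F4). ∎

## 8 Open questions and discussion

Theorem 6.2 and Proposition 6.3 give $\mathsf{Det}_\Sigma\not\le_{\rm W}\mathsf{PTT}_2^*$. This answers one direction of Question 9.3 of [9], which asks how the two problems compare. Combined with Corollary 7.8 of [9], it also answers Question 9.2 there negatively. The separation exploits the freedom to return an arbitrary tree when the list is correct, so the comparison remains of interest for the corrected problem.

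**Question 8.1.** Is $\mathsf{PTT}_2^{\rm p}\equiv_{\rm W}\mathsf{Det}_\Sigma$?
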